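\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{The Subgroup Theorem Fails for Dehn Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F06, 20F10, 57K20}
\keywords{Dehn functions, filling functions, aspherical presentations, equations over groups}

\begin{abstract}
We construct groups $H\leq G$, both with finite aspherical presentations, such that the Dehn function of $G$ is quadratic and that of $H$ is at least $n^{2.01}$. This answers a question of Hanlon and Mart\'inez-Pedroza. It also shows that Gersten's theorem on subgroups of two-dimensional hyperbolic groups does not extend from linear to quadratic isoperimetric inequalities. As a second application of the construction, we show that in dimension two a quadratic homological isoperimetric inequality gives no recursive bound on the Dehn function.
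\end{abstract}

\maketitle

\section{Introduction}

The Dehn function $\delta_G$ of a finitely presented group measures the area needed to fill loops with discs. The homological filling function $FV^2_G$ measures the area needed to fill $1$-cycles with $2$-chains. In general, subgroups do not inherit bounds on these functions. For instance, a group with quadratic Dehn function can contain a finitely presented subgroup whose Dehn function exceeds any given recursive function~\cite[Thm 1.2]{OS}. Groups of dimension two are the classical exception, by work of Gersten~\cite{Ge92,Ge96}. In this paper we show that this exception is a homological phenomenon, which does not extend to the Dehn function itself.

\subsection{Statement of Main Result}

We write $f\preceq g$ if $f(n)\leq Cg(Cn+C)+Cn+C$ for some constant $C$, and $f\sim g$ if $f\preceq g\preceq f$. Suppose that $G$ has a finite $(d+1)$-dimensional $K(G,1)$ and that $H\leq G$ is of type $F_{d+1}$. Hanlon and Mart\'inez-Pedroza~\cite{HMP} proved that $FV_H^{d+1}\preceq FV_G^{d+1}$, generalizing~\cite[Thm C]{Ge92}. For $d\geq3$ they deduced the inequality
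\begin{equation}\label{eq:question}
\delta^d_H\preceq\delta^d_G
\end{equation}
between homotopical filling functions, and they asked whether it holds for $d=1,2$~\cite[Remark 1.8]{HMP}. Here $\delta^1=\delta$ is the ordinary Dehn function.

There is good evidence for the case $d=1$. If $\delta_G$ is linear, then so is $\delta_H$~\cite{Ge96}. If $G$ is the fundamental group of a compact non-positively curved $2$-complex, then so is $H$~\cite[II.5.27]{BH}, and both Dehn functions are at most quadratic. Nevertheless the inequality is false.

\begin{theorem}\label{thm:main}
There are groups $H\leq G$, each with a finite $2$-dimensional classifying space, such that
\[ \delta_G(n)\sim n^2\qquad\text{and}\qquad \delta_H(n)\succeq n^{\alpha},\quad\text{where }\alpha=\log_{14}203>2.01.\]
\end{theorem}

The Dehn function of $G$ is the smallest possible for a counterexample, since a subquadratic Dehn function is linear~\cite{Bow}. The case $d=2$ follows quickly from the proof in~\cite{HMP}, so the question has a complete answer.

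\begin{corollary}\label{cor:complete}
Let $d\geq1$. Inequality~\eqref{eq:question} holds for all $G$ and $H$ as above if and only if $d\geq2$.
\end{corollary}

The group $H$ of Theorem~\ref{thm:main} has $FV_H^2\preceq n^2$, so its two filling functions differ. The first groups with $\delta\nsim FV^2$ are due to Abrams, Brady, Dani and Young~\cite{ABDY}. Brady, Kropholler and Soroko~\cite{BKS} found groups of type $FP_2$ with quartic $FV^2$ and unsolvable word problem, and asked whether a recursive bound on $FV^2$ solves the word problem of a finitely presented group. Our construction shows that it does not, even for aspherical presentations, where homological fillings are unique.

\begin{theorem}\label{thm:wp}
There is a group $\Gamma$ with a finite $2$-dimensional classifying space such that $FV^2_\Gamma(n)\preceq n^2$ and $\delta_\Gamma$ has no recursive upper bound. In particular, $\Gamma$ has unsolvable word problem.
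\end{theorem}

The proof of Theorem~\ref{thm:main} starts from the equation $x^2=cxb$. If $b$ and $c$ are loops in a contractible $2$-complex, then adding an edge $x$ and a $2$-cell for this equation keeps the complex contractible. It does not change the homological area of any old loop. We find a word in $b$ and $c$ whose homotopical area can drop, and we repeat this saving at every scale.

The effect of such nonsingular equations on products of conjugacy classes was studied by Stallings~\cite{St}, and Gersten~\cite{Ge86} disproved a conjecture of Stallings about it. We need a saving that compounds under iteration, and we give an independent example. Howie's conjecture, that nonsingular systems can always be solved in an overgroup, is proved in the recent preprint~\cite{OAI}. We do not use that result.

To realize all scales in one finitely presented group, we glue together pieces of Bestvina--Brady groups~\cite{BB} by affine maps of the height. The cube complex that we use is modelled on Leary's branched covers~\cite{Lea}. Pushing fillings to a level set comes from~\cite{ABDDY}, and was applied to Leary's groups in~\cite{BKS}. Colouring subwords by commuting generators is an idea of Chang, Garc\'ia-Mej\'ia and Migliorini~\cite{CGM}, who computed the Dehn functions of Bestvina--Brady groups.

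\subsection{Outline of the Paper}
Section~\ref{sec:norms} contains the computation in free groups. Section~\ref{sec:schemes} converts certain infinite $2$-complexes into finite ones, with control of filling functions. The results above are proved in Section~\ref{sec:main}.

\section{Cancellation Norms on Free Groups}\label{sec:norms}

In this section we construct a word whose area drops when an equation is solved. Only Proposition~\ref{prop:W} and the definition below are used later.

\begin{definition}[Cancellation Norm]
Let $F$ be a free group with a fixed basis, possibly infinite. For $g\in F$, let $\|g\|$ be the least number of conjugates of basis elements and their inverses whose product is $g$. Elements of $F$ are \emph{independent} if they are words in pairwise disjoint subsets of the basis.
\end{definition}

Write a word around the boundary of a disc. A \emph{folding} is a set of disjoint chords, each pairing two mutually inverse letters. For any word representing $g$, the least number of unpaired letters in a folding equals $\|g\|$; compare~\cite{BGKM}. Indeed, deleting the unpaired letters leaves a freely trivial word, so this number is at least $\|g\|$. Conversely, it is unchanged by inserting or deleting a cancelling pair, and it is at most $k$ for a product of $k$ conjugates of letters.

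\begin{lemma}[Independent Elements]\label{lem:indep}
Let $g_1,\dots,g_N$ be independent.
\begin{enumerate}
\item For $g=g_{i_1}^{\epsilon_1}\cdots g_{i_m}^{\epsilon_m}$ with $\epsilon_j=\pm1$, there is a noncrossing partition of $\{1,\dots,m\}$, with $i_j$ constant on each part $J$, such that
$\|g\|\geq\sum_J\big\|\prod_{j\in J}g_{i_j}^{\epsilon_j}\big\|$.
\item If $\|g_i\|\geq A\geq0$ for all $i$, then $\|(g_1\cdots g_N)^m\|\geq (N-2)|m|A$ for all $m\in\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take an optimal folding of the concatenation of the reduced words $g_{i_j}^{\epsilon_j}$. Let the parts be the classes of the equivalence relation generated by the chords. They do not cross, and the folding restricts to a folding of the product over each part.

(2) We may assume $m>0$. Apply (1) to the $Nm$ factors. If $i<j$ are consecutive members of a part, then $N$ divides $j-i$. The resulting integer intervals $[i,j)$ have distinct left ends, and any two are nested or disjoint. Remove from each interval all the smaller ones inside it. What remains is nonempty and has size divisible by $N$, and these remainders are disjoint. Hence there are at most $m$ intervals, and at least $(N-2)m$ parts are singletons.
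\end{proof}

Write $\bar b=b^{-1}$ and $\bar c=c^{-1}$. Put $u*v=\bar c\,u\,v\,\bar b$ and $\kappa=b*c$, and define
\[ w(b,c)=\big(\kappa*(\kappa*(\kappa*\kappa))\big)\,\bar c=(\bar c^{\,2}bc\bar b)^3\,\bar cbc\,\bar b^{\,4}\,\bar c .\]

\begin{lemma}[Upper Bound with a Solution]\label{lem:upper}
Suppose that $x^2=cxb$ in a group with a symmetric, subadditive, conjugation-invariant length function $|\cdot|$. Then $|x|\leq|b|+|c|$ and $|w(b,c)|\leq5|b|+4|c|$.
\end{lemma}

\begin{proof}
The distance $d(g,h)=|gh^{-1}|$ is bi-invariant. The equation gives $\bar cx=xbx^{-1}$ and $x\bar b=x^{-1}cx$. Hence $d(x,c)=|b|$ and $d(x,b)=|c|$, and the first bound follows. The equation also says that $x*x=x$, so
\[ d(u*v,x)\leq d(u,x)+d(v,x).\]
Thus $d(\kappa,x)\leq|b|+|c|$ and $d(wc,x)\leq4|b|+4|c|$. Finally $|w|\leq d(wc,x)+d(x,c)$.
\end{proof}

\begin{lemma}[Lower Bound without a Solution]\label{lem:lower}
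Suppose that a folding of $w$ leaves $i$ letters $b^{\pm1}$ and $j$ letters $c^{\pm1}$ unpaired. Then either $i\geq3$ and $j\geq6$, or $i\geq7$ and $j\geq4$.
\end{lemma}

\begin{proof}
Rotate $w$ and number its positive letters:
\[ \bar c^{\,3}\;b_1c_1\;\bar b\,\bar c^{\,2}\;b_2c_2\;\bar b\,\bar c^{\,2}\;b_3c_3\;\bar b\,\bar c\;b_4c_4\;\bar b^{\,4}.\]
The exponent sums are $-3$ and $-4$. So it suffices to rule out a folding in which every $c_t$ is paired and at most one $b_t$ is unpaired. Suppose there is one. We use the following observation twice.

\smallskip
$(*)$ \emph{If $c_t$ is paired with a letter on its left, then some positive $b$ between them is unpaired.}
\smallskip

\noindent This holds because the letters $b^{\pm1}$ between them alternate, beginning and ending with $b$.

The letter $c_4$ is paired to its left. Let $I$ be the subword between it and its partner, and let $b_s$ be the first $b$ in $I$. Exactly one positive $b$ in $I$ is unpaired, so every $\bar b$ in $I$ is paired.

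We claim that no $b_t$ in $I$ is paired to its right. Otherwise take an innermost such pair. Inside it, every $\bar b$ is paired to its right. Working from the last one backwards, we see that each is paired with the next $b$. These chords cut off every $\bar c$ inside the pair from $c_t$. So $c_t$ has no partner, a contradiction.

It follows in the same way that every $\bar b$ in $I$ is paired with the next $b$. Hence $c_s,\dots,c_4$ are all paired with letters of the run of $\bar c$'s just before $b_s$. The four runs have lengths $3,2,2,1$. Therefore $s\in\{3,4\}$ and this run is used up. Then $c_{s-1}$ is paired to its left, and $(*)$ gives a second unpaired positive $b$.
\end{proof}

Now put
\[ \mathbf b=y_1\cdots y_{15},\qquad \mathbf c=y_{16}\cdots y_{45},\qquad W(y_1,\dots,y_{45})=w(\mathbf b,\mathbf c).\]

\begin{proposition}[The Word $W$]\label{prop:W}\
\begin{enumerate}
\item In $\langle y_1,\dots,y_{45},x\mid x^2=\mathbf cx\mathbf b\rangle$, the element $W$ is a product of at most $195$ conjugates of the $y_i^{\pm1}$, and $x$ is a product of at most $45$.
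\item If $g_1,\dots,g_{45}\in F$ are independent and all have norm at least $A$, then $\|W(g_1,\dots,g_{45})\|\geq203A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:upper}, as $5\cdot15+4\cdot30=195$.

For (2), put $b=g_1\cdots g_{15}$ and $c=g_{16}\cdots g_{45}$. These are independent, and Lemma~\ref{lem:indep}(2) gives $\|b^m\|\geq13|m|A$ and $\|c^m\|\geq28|m|A$. Apply Lemma~\ref{lem:indep}(1) to $w(b,c)$. The letters in a part with exponent sum $m$ can be folded so that $|m|$ are unpaired. Together these foldings form a folding of $w$. With $i,j$ as in Lemma~\ref{lem:lower}, we obtain
\[ \|w(b,c)\|\geq(13i+28j)A\geq\min\{207,203\}\,A.\qedhere\]
\end{proof}

\section{Filling Functions of Groups Defined by Schemes}\label{sec:schemes}

In this section we pass from an infinite $2$-complex, described by finitely many arithmetic rules, to a finite $2$-complex. Implied constants depend only on the rules, the underlying presentation and fixed choices.

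\begin{definition}[Scheme and Telescope]
A \emph{scheme} consists of the complex $R$ of a finite presentation and a finite list of \emph{rules} $(u,\lambda)\to(v,\mu)$. Here $u,v$ are possibly empty words in the generators, and $\lambda,\mu$ are \emph{progressions}, that is, maps $k\mapsto mk+r$ with $m,r\in\Z$ and $m\geq1$.

The \emph{telescope} $T$ is built from disjoint copies $R_\ell$ of $R$, one for each \emph{level} $\ell\in\Z$. For each rule and each $k\in\Z$, attach a \emph{rule edge} $t$ from the vertex of $R_{\lambda(k)}$ to the vertex of $R_{\mu(k)}$. Then attach a \emph{rule cell} along $u_{\lambda(k)}\,t\,v_{\mu(k)}^{-1}\,t^{-1}$. The edges of the complexes $R_\ell$ are called \emph{petals}.
\end{definition}

\begin{definition}[Tame Schemes]
The vertex of $R_\ell$ has \emph{weight} $1+|\ell|$, and the weight of a cell is the largest weight of its vertices. Cells that meet have comparable weights. The \emph{mass} of an edge path is the sum of the squared weights of its edges. The mass of a van Kampen diagram or a $2$-chain is the same sum over its $2$-cells. Cells are counted with multiplicity.

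The scheme is \emph{tame} if there is $C$ such that every edge loop $\gamma$ in the universal cover of any component of $T$ bounds a diagram of mass at most $C\cdot\mathrm{mass}(\gamma)$. It is \emph{homologically tame} if the same holds with $2$-chains in place of diagrams.
\end{definition}

\begin{theorem}[Transfer Theorem]\label{thm:transfer}
To every scheme one can associate a finite connected $2$-complex $Y$, with fundamental group $G$, such that the following hold.
\begin{enumerate}
\item If every component of $T$ is aspherical, then $Y$ is aspherical.
\item There is $C$ such that every petal of level $\ell$ which is null-homotopic in $T$ bounds a diagram in $T$ with at most $C\delta_G(C|\ell|+C)+C\ell^2+C$ cells.
\item Suppose that a second scheme has the same rules and a complex $R'\supseteq R$, and that $T\to T'$ is $\pi_1$-injective on each component. Then $Y$ and $Y'$ can be chosen so that $G\leq G'$.
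\item If the scheme is tame, then $\delta_G\preceq n^2$. If it is homologically tame, then $FV^2_G\preceq n^2$.
\end{enumerate}
\end{theorem}

\subsection{Definition of the Group}

For each rule, attach two annuli to $R$, one along $u$ and one along $v$. Call the result $L$. The free boundary circles are the \emph{ports} of the rule, and they carry the progressions $\lambda$ and $\mu$ respectively. The telescope is obtained from $L\times\Z$ by identifying, for each rule and each $k$, the first port at level $\lambda(k)$ with the second at level $\mu(k)$.

Subdivide $L$ barycentrically until $L$ and $T$ are simplicial and the ports are full subcomplexes at distance at least $5$ from each other. Then apply Dranishnikov's subdivision~\cite{Dra}; see also~\cite[\S2]{PS}. It cuts all triangles in the same symmetric way, and it makes any $2$-dimensional simplicial complex \emph{flag-no-square}: the complex is flag and every $4$-cycle has a diagonal. Thus $T$ and all its covers are now flag-no-square. These subdivisions change areas and masses by bounded factors. In the situation of (3) we subdivide $L\subseteq L'$ simultaneously, so that $T$ is full in $T'$.

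Let $V$ be the vertex set of $L$. If $v\in V$ lies on a port with progression $mk+r$, put $s(v)=m$ and $\beta(v)=r$. Otherwise put $s(v)=1$ and $\beta(v)=0$. Write points $x\in L$ in barycentric coordinates $(x_v)$, and define
\[ E=\Big\{(x,z,h)\in L\times(\R/\Z)^V\times\R\ :\ \supp x\cup\supp z\text{ is a simplex},\ \ h\equiv\sum_v s(v)z_v \bmod 1\Big\}.\]
The pairs $(z,h)$ form a cube complex $S$ of dimension at most $3$ with vertex set $\Z$. It is an infinite cyclic cover of the Salvetti complex of $L$, and it is connected because some $s(v)$ equals $1$. The cells of $E$ are products $\sigma\times Q$ of a simplex and a cube. Each is metrized as the product of a regular simplex and a unit cube.

For a port $P$ with progression $mk+r$, let $E_P\subseteq E$ be the subcomplex on which
\[ \supp x\cup\supp z\subseteq P\qquad\text{and}\qquad k:=(h-r)/m\equiv\textstyle\sum_v z_v\bmod 1 .\]
These subcomplexes are pairwise disjoint. For each rule, identify the subcomplexes of its two ports by equating the coordinates $(x,z,k)$. Let $B$ be the resulting connected complex, and put $G=\pi_1B$. The subcomplex $\{z=0\}$ of $B$ is $T$.

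Put $\beta(x)=\sum x_v\beta(v)$ and $\xi(x)=(x_v/s(v))_{v\in V}$. For $0\leq t\leq1$ define
\begin{equation}\label{eq:push}
\pi_t(x,z,h)=\big(x,\ z+t(\beta(x)-h)\,\xi(x),\ h+t(\beta(x)-h)\big).
\end{equation}
On $E_P$ this reads $(x,z,k)\mapsto(x,z-tkx,(1-t)k)$. So $\pi_t$ descends to a deformation retraction of $B$ onto the compact polyhedron $K=\{h=\beta(x)\}$.

\begin{lemma}[Dimension Two]
The complex $B$ is homotopy equivalent to a finite $2$-complex $Y$.
\end{lemma}

\begin{proof}
Formula~\eqref{eq:push}, with $1/2$ in place of $\beta(x)$, retracts $E$ onto its level set $h=1/2$. Forgetting $x$ maps this set onto the corresponding level set of $S$, a compact polyhedron of dimension at most $2$. Since $z\neq0$ there, each fibre is the star of a simplex of $L$. A piecewise linear map of compact polyhedra with contractible fibres is a homotopy equivalence. So $E$ has the homotopy type of a finite $2$-complex. In the same way, using $k=1/2$, each $E_P$ has the homotopy type of a finite graph. Up to homotopy, $B$ is obtained from $E$ by attaching one cylinder $E_P\times[0,1]$ for each rule.
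\end{proof}

\subsection{A Cube Complex}

Let $Z$ be obtained from $S$ by the identifications above, with $x$ forgotten. There is a projection $B\to Z$, whose fibres over the vertices are the components of $T$.

A corner of a positive-dimensional cube $Q$ at level $\ell$ determines a simplex $\tau=\supp z\times\{\ell\}$ of $T$. It also determines a sign for each vertex of $\tau$, recording whether $h$ increases along the corresponding edge. Two corners of $S$ are identified in $Z$ exactly when they give the same signed simplex of $T$. Over the interior of $Q$, the space $B$ is a product. The fibre is a star in $L$ or, if $Q$ has been identified with another cube, two stars glued along their parts in the ports. Since ports are full and far apart, in both cases the fibre is attached at the corner by an isomorphism onto the star of $\tau$ in $T$.

Let $\widetilde B$ be the universal cover. Collapsing each component of each fibre of $\widetilde B\to Z$ to a point gives a cube complex $X$. Write $F_Q$ for the fibre of $\widetilde B\to X$ over the interior of a cube $Q$. Since stars are contractible, the description above lifts as follows.
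\begin{itemize}
\item For a vertex $p$, the fibre $F_p$ is a connected cover of a component of $T$.
\item The simplices of the link of $p$ are the simplices of $F_p$ with signs on their vertices.
\item If a corner of $Q$ at $p$ has underlying simplex $\tau\subseteq F_p$, then $F_Q$ is identified with the star of $\tau$.
\end{itemize}
The links are flag, because the complexes $F_p$ are. Every edge loop of $X$ lifts to a loop of $\widetilde B$, so $X$ is simply connected. Hence $X$ is CAT(0) by Gromov's criterion~\cite[II.5.20]{BH}.

\begin{lemma}[Retraction onto a Fibre]\label{lem:retract}
For each vertex $p$ of $X$, there is a retraction of the vertex set of $\widetilde B$ onto that of $F_p$ which sends the vertices of each cell into a single simplex.
\end{lemma}

\begin{proof}
For a cube $Q$, consider the edges at $p$ whose hyperplanes separate $p$ from some vertex of $Q$. All these hyperplanes separate $p$ from the vertex of $Q$ farthest from $p$, so the edges span a cube at $p$. Let $\tau_Q\subseteq F_p$ be its simplex. Then $\tau_Q$ increases with $Q$, and it is nonempty unless $Q=p$.

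Send the vertices over $q\neq p$ to a vertex of $\tau_q$. The vertices of a cell $\sigma\times Q$ go into $\tau_Q$ if $p\notin Q$, and into the simplex $\sigma\cup\tau_Q$ if $p\in Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}(1)--(3)]
By Lemma~\ref{lem:retract}, a loop in $F_p$ which bounds a diagram with $N$ cells in $\widetilde B$ bounds one with at most $2N$ triangles in $F_p$. In particular, $F_p$ is the universal cover of a component of $T$.

(1) All fibres $F_Q$ are now contractible. Since $\widetilde B$ is assembled from the products $F_Q\times Q$, induction over the skeleta of $X$ shows that $\widetilde B\to X$ is a homotopy equivalence. So $\widetilde B$ is contractible.

(2) On a petal of level $\ell$, the homotopy~\eqref{eq:push} is $O(1+|\ell|)$-Lipschitz. It ends at a null-homotopic loop of length $O(1+|\ell|)$ in $K$. Apply simplicial approximation to the homotopy in $E$, which covers a finite complex, and fill the final loop in $K$. This gives a diagram in $B$ with $O(\delta_G(C|\ell|+C)+\ell^2+1)$ cells. Lift it to $\widetilde B$ and retract it to the fibre.

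(3) The inclusion $B\subseteq B'$ induces equivariant maps $\widetilde B\to\widetilde B'$ and $X\to X'$. On a vertex fibre, the first map is a lift of $T\to T'$ to universal covers. By hypothesis it is an embedding, and its image is full. Thus $X\to X'$ embeds links as full subcomplexes. It is therefore a local isometry, and so it is injective~\cite[II.4.14]{BH}. Hence $\widetilde B\to\widetilde B'$ is injective on vertices, and $G\to G'$ is injective.
\end{proof}

\subsection{The Quadratic Bound}

An edge of $\widetilde B$ is \emph{vertical} if it lies in a fibre $F_p$, and \emph{horizontal} otherwise. Give the vertex $(v,0,\ell)$ and its lifts the weight
\[ \omega=1+|\ell-\beta(v)|/s(v).\]
This respects the identifications and is comparable to the weight on $T$ defined earlier. It changes by a bounded factor along a vertical edge, and by a bounded \emph{additive} amount along a horizontal edge. The \emph{cost} of a $2$-cell $\sigma\times Q$ is $\omega^{\dim\sigma}$, where $\omega$ is the largest weight of its vertices.

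For an edge $e$ of $X$, the fibre $F_e$ is the star of a vertex, which we call the \emph{apex} of $e$. A \emph{colouring} of a nontrivial edge path in $X$ is a lift to a horizontal path. Stars are full subcomplexes, so two colourings that are equal or adjacent over one vertex are equal or adjacent over all. In this case we call them \emph{close}. Adjacent colourings cobound a strip of $2$-cells. A colouring that passes through the apex of some edge is close to every colouring.

\begin{lemma}[Consequences of No Squares]\label{lem:colour}\
\begin{enumerate}
\item If two colourings of a path are not close, then the apex of any edge of the path lies on a colouring adjacent to both.
\item An edge geodesic of $F_p$ with both ends in the star of a vertex lies in that star.
\end{enumerate}
\end{lemma}

\begin{proof}
In a flag-no-square complex, the common neighbours of two distinct non-adjacent vertices span a simplex. This gives (2).

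For (1), let $\Delta_p$ be the simplex of common neighbours of the two colourings over a vertex $p$ of the path. If $e$ is an edge of the path from $p$ to $q$, its apex lies in $\Delta_p$ and in $\Delta_q$. So both simplices lie in $F_e$, and they coincide there. Hence every vertex of every $\Delta_p$ extends to a colouring adjacent to both.
\end{proof}

In particular, any colouring can be changed to any other by a homotopy across at most two strips. This adds at most two vertical edges at each end.

\begin{proposition}[Reduction to the Fibres]\label{prop:reduce}
Let $\gamma$ be an edge loop of length $n$ in $\widetilde B$ whose vertices have weight $O(1)$. Then $\gamma$ can be contracted by operations of two kinds:
\begin{itemize}
\item[(a)] homotopies across $2$-cells, of total cost $O(n^2)$;
\item[(b)] replacements of a vertical subpath by a vertical path with the same ends, where the old and new paths have total mass $O(n^2)$.
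\end{itemize}
\end{proposition}

\begin{proof}
\emph{Contracting in $X$.} Project $\gamma$ to a closed edge path in $X$, and call its edges \emph{letters}. If this path is nontrivial, take an innermost pair of letters $e,e'$ dual to the same hyperplane. The path $\eta$ between them crosses no hyperplane twice. It is therefore a geodesic, and it runs along one side of the carrier of that hyperplane. So $e\eta e'$ bounds a ladder of squares together with a parallel path $\eta'$. A \emph{move} replaces $e\eta e'$ by $\eta'$, and we regard parallel letters of $\eta$ and $\eta'$ as the same letter. Fix a sequence of at most $n/2$ moves that deletes all letters. Order the letters by time of deletion, breaking ties arbitrarily.

The weight of a letter is the weight of its apex over its initial vertex. In a move, the apex of a letter of $\eta$ travels along one horizontal edge. So the weight of a letter changes by $O(1)$ per move, and it is always $O(n)$.

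\emph{Blocks.} We lift the moves one at a time. We keep the loop written as an alternating concatenation of \emph{blocks}, which are nontrivial horizontal paths, and \emph{joints}, which are possibly trivial vertical paths. At first every horizontal edge is a block. The \emph{anchor} of a block $\alpha$ is its last letter in the order of deletion. Let $\omega(\alpha)$ be the weight of the anchor, and let $|\alpha|$ be the length of $\alpha$. Vertices at bounded vertical distance from $\alpha$ have weight $O(\omega(\alpha)+|\alpha|)$.

Consider a move. The apexes of the rungs of its ladder form a colouring $a$ of $e\eta e'$, which passes through the apexes of $e$ and $e'$. Call a block \emph{inner} if it lies entirely over $\eta$. Comparing weights along $a$ shows that neighbouring inner blocks $\alpha,\alpha'$, in either order, satisfy
\begin{equation}\label{eq:compare}
\omega(\alpha')=O\big(\omega(\alpha)+|\alpha|+|\alpha'|\big).
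\end{equation}
We lift the move in four steps.
\begin{enumerate}
\item Suppose that two neighbouring inner blocks satisfy
\[ \min\{\omega(\alpha),\omega(\alpha')\}\geq|\alpha|+|\alpha'| .\]
Recolour both by $a$. The joint between them is now a loop; remove it by (b), and merge the two blocks into a new block. One of the two anchors ceases to be an anchor. Repeat as long as possible.
\item If an inner block is not close to $a$, recolour it through the apex of its anchor, using Lemma~\ref{lem:colour}(1). It then passes through that apex until it is merged or disappears. So this happens at most once to each block.
\item Over $e\eta e'$, every block is now close to $a$. For the blocks containing $e$ and $e'$ this is automatic. Use (b) to replace each non-geodesic joint between $e$ and $e'$ by a geodesic in its fibre. By Lemma~\ref{lem:colour}(2), all these joints now lie in the star of $a$, and they have length at most $2$.
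\item These joints lie in the fibres over the rungs. By flagness, the horizontal edges over $\eta$ lie in the fibres over the squares of the ladder. Slide this whole part of the loop across the ladder, cancelling $e$ and $e'$. If a block loses all its letters, it disappears and its two joints are concatenated.
\end{enumerate}

\emph{The cost of sliding.} After Step 1, inequality~\eqref{eq:compare} gives $\omega(\alpha)+\omega(\alpha')=O(|\alpha|+|\alpha'|)$ for all neighbouring inner blocks. At most three blocks involved in the move belong to no such pair, and each of them has weight $O(n)$. Hence
\begin{equation}\label{eq:slide}
\sum_{\alpha\text{ involved}}\big(\omega(\alpha)+|\alpha|\big)=O(n).
\end{equation}
In Step 4, each horizontal edge costs $1$, and each vertical edge costs a bounded multiple of its weight. So Step 4 costs $O(n)$ per move, and $O(n^2)$ in all.

\emph{The cost of recolouring.} Let $\Psi=\sum\omega(\alpha)^2$, summed over the current blocks. Initially $\Psi=O(n)$. By~\eqref{eq:slide}, each slide changes the terms of $\Psi$ by amounts whose absolute values sum to $O(n)$. Apart from this, $\Psi$ changes only by losing a term, when two blocks merge or one disappears. So the lost terms sum to $O(n^2)$.

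Let $M(\alpha)$ be the maximum of $\omega(\alpha)^2+|\alpha|^2$ over the life of a block $\alpha$. For an initial block, this quantity starts at $O(1)$. For a merged block, it starts at a bounded multiple of the term lost in the merger, by~\eqref{eq:compare} and the condition in Step 1. Afterwards $|\alpha|$ does not increase, and $\omega(\alpha)^2$ changes only in slides. Therefore
\[ \sum_\alpha M(\alpha)=O(n^2),\]
where the sum is over all blocks that ever occur. Each block is recoloured at most twice: once in Step 2, and once when it is merged. Each recolouring costs $O(M(\alpha))$. This proves the bound in (a).

\emph{The mass of the replacements.} Call a joint \emph{settled} from the time it passes through Step 3 until a neighbouring block is recoloured or disappears. Otherwise call it \emph{loose}. Settled joints are geodesics of length at most $2$, and sliding preserves this. Loose joints are never slid.

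The total mass of the loose joints is initially $O(n)$. It increases only when a block $\alpha$ is recoloured or disappears, and then by $O(M(\alpha))$. Every use of (b) consumes a loose joint. The new path has at most two edges, so its mass is at most a bounded multiple of the old mass. After the last move only a loose vertical loop remains, and we remove it by (b). This proves the bound in (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}(4)]
Choose finitely many based edge loops in $B$ that generate $G$. A trivial word of length $n$ lifts to a loop in $\widetilde B$ of length $O(n)$ with bounded weights. The cost of a triangle in a fibre is comparable to its mass. So if the scheme is tame, Proposition~\ref{prop:reduce} shows that this loop bounds a diagram of cost $O(n^2)$. If the scheme is homologically tame, it bounds a $2$-chain of cost $O(n^2)$.

On a cell $\sigma\times Q$ of weight $\omega$, the retraction $B\to K$ given by~\eqref{eq:push} is $O(\omega)$-Lipschitz in the $\sigma$-direction and $O(1)$-Lipschitz in the $Q$-direction. Thus a $2$-cell can be cut into $O(\omega^{\dim\sigma})$ pieces with uniformly small images. By simplicial approximation, we can send edges of $B$ to edge paths of $K$ so that the boundary of each $2$-cell goes to a loop whose area is at most a bounded multiple of the cost of the cell. Hence the word has area, respectively homological area, $O(n^2)$ in $\widetilde K$. Finally, every $1$-cycle is a sum of loops without cancellation, so the homological bound extends to cycles.
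\end{proof}

\section{Main Results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R$ be the rose with petals $y_1,\dots,y_{45}$. Let $R'\supset R$ be the complex of the presentation in Proposition~\ref{prop:W}(1). For both complexes, take the following rules, for $1\leq i\leq45$ and $0\leq j\leq13$:
\[ (y_i,\,14k+1)\to(W,\,k),\qquad\qquad (y_i,\,14k+j)\to(1,\,k)\quad\text{if }j\neq1 .\]
Let $T\subset T'$ be the two telescopes, and let $H$ and $G$ be their groups.

\emph{Asphericity and inclusion.} Each petal $y_{i,\ell}$ is the left side of exactly one rule cell. The other petals on that cell have level of smaller absolute value. So $T$ is obtained from the graph of rule edges by elementary expansions, performed in order of increasing $|\ell|$. Its components are therefore aspherical, and by induction all petals are null-homotopic.

In $T\cup x_\ell$, the attaching map of the relator $x^2=\mathbf cx\mathbf b$ is consequently homotopic to $x_\ell$. So $T\to T'$ is a homotopy equivalence. By Theorem~\ref{thm:transfer}(1) and (3), both groups have finite $2$-dimensional classifying spaces, and $H\leq G$. For each component of $T$ or $T'$, the $1$-skeleton of the universal cover is a tree of rule edges with petals attached at every vertex.

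\emph{The upper bound.} A loop in such a $1$-skeleton is freely equal to a product of conjugates of the petals that it traverses. So to prove that the second scheme is tame, it suffices to fill every petal of level $\ell$ in $T'$ with mass $O((1+|\ell|)^2)$.

Put $\rho(\ell)=|\ell+\frac1{13}|$. This is comparable to $1+|\ell|$, and $\rho(14k+1)=14\rho(k)$. Let $A_\ell$ be the largest, over $i$, of the least mass of a diagram for $y_{i,\ell}$ in $T'$. By Proposition~\ref{prop:W}(1), there is $C$ such that
\[ A_{14k+1}\leq195A_k+C\rho(14k+1)^2,\qquad A_\ell\leq C\rho(\ell)^2\quad\text{if }\ell\not\equiv1\bmod14 .\]
Since $14^2=196$, induction on $|\ell|$ gives $A_\ell\leq196\,C\rho(\ell)^2$. The petal $x_\ell$ bounds a diagram of mass at most $45A_\ell+O(\rho(\ell)^2)$. So the scheme is tame, and $\delta_G\preceq n^2$ by Theorem~\ref{thm:transfer}(4).

\emph{The lower bound.} Put $\ell_0=0$ and $\ell_{m+1}=14\ell_m+1$, so that $\ell_m<14^m$. Let $\widetilde T$ be the universal cover of the component of $T$ containing these levels. The fundamental group of its $1$-skeleton is free on the lifted petals. Define a homomorphism $\Phi$ from this group to the free group on the lifted petals of level $0$, by induction on $|\ell|$.
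\begin{itemize}
\item A petal of level $0$ is sent to itself.
\item A petal of any other level $\ell\not\equiv1\bmod14$ is sent to $1$.
\item A petal of level $14k+1$ is sent to $W(\Phi(y_1'),\dots,\Phi(y_{45}'))$, where the $y_i'$ are the petals at the far end of its rule edge.
\end{itemize}
The boundary of each $2$-cell is sent to an element of norm at most $1$. Hence the area of a petal $y$ is at least $\|\Phi(y)\|$.

The $45$ petals at a vertex of level $\ell_m$ have independent images. This is clear for $m=0$. For $m>0$, the word $\Phi(y)$ involves only petals that lie beyond the rule edge of $y$, and these $45$ rule edges lead into disjoint branches of the tree. By Proposition~\ref{prop:W}(2) and induction, $\|\Phi(y)\|\geq203^m$ for every petal of level $\ell_m$. Theorem~\ref{thm:transfer}(2) now gives
\[ 203^m\leq C\,\delta_H(C14^m+C)+C\,196^m+C\qquad\text{for all }m .\]
Thus $\delta_H\succeq n^\alpha$, where $\alpha=\log_{14}203$.

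Finally, $G$ is not hyperbolic, because finitely presented subgroups of two-dimensional hyperbolic groups are hyperbolic~\cite{Ge96}. Hence $\delta_G\succeq n^2$ by~\cite{Bow}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:complete}]
The case $d=1$ is Theorem~\ref{thm:main}, and the case $d\geq3$ is~\cite[Cor.~1.4]{HMP}. Let $d=2$. The proof of~\cite[Thm 4.1]{HMP} provides the finite $3$-skeleton $X$ of a $K(H,1)$, a finite $K(G,1)$ complex $Y\supseteq X$ with $\widetilde X\subseteq\widetilde Y$, and a constant $C$. They have the property that the filling norm in $\widetilde X$ of each $2$-cycle of $\widetilde X$ is at most $C$ times its filling norm in $\widetilde Y$.

The filling volume of a $2$-sphere is the least number of signed translates of attaching maps of $3$-cells that sum to its class in $\pi_2$ of the $2$-skeleton~\cite{AWP}. By the Hurewicz theorem, this group is the group of $2$-cycles. So in both spaces the filling volume of a sphere equals the filling norm of its cycle. A sphere in $\widetilde X$ has the same volume in $\widetilde Y$, and therefore $\delta_H^2\preceq\delta_G^2$.
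\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
A finite list of positive fractions defines a partial map $g\colon\Z\to\Z$: multiply by the first fraction that gives an integer, and halt if there is none. By Conway~\cite{Con}, the list can be chosen so that it is undecidable whether iteration from a given positive integer halts. Let $M$ be a common denominator. For each residue $j$, the map $k\mapsto g(Mk+j)$ is either a progression or nowhere defined.

Let $R$ be the rose with petals $b,c$. For $y\in\{b,c\}$ and $0\leq j<M$, take the rule
\[ (y,\,Mk+j)\to\big([b,c^r],\,g(Mk+j)\big)\qquad\text{or}\qquad (y,\,Mk+j)\to(1,\,Mk+j)\]
in these two cases respectively. Use a different exponent $r\geq1$ in each rule. Let $\Gamma$ be the group of this scheme. In each component of $T$, either all levels halt or none do.

\emph{Halting components.} Such a component is obtained from its graph of rule edges by elementary expansions, in order of halting time. So it is aspherical, and its petals are null-homotopic. In the universal cover, every $1$-cycle is a sum of petals. Each petal is the boundary, as a chain, of its own rule cell, because $[b,c^r]$ has zero exponent sums. This gives homological tameness on these components.

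\emph{Non-halting components.} Such a component is a graph of roses joined by annuli along essential loops. So it is aspherical, and its petals are essential. Its universal cover consists of trees joined by strips. Let $\gamma$ be a loop there, and let $\zeta$ be a $2$-chain with $\partial\zeta=\gamma$. Fix one of the trees $U$, and let $n_U$ be the number of edges of $\gamma$ that meet $U$.

The strips meet $U$ along axes of conjugates of the words $b$, $c$ and $[b,c^r]$. These words are not proper powers, and they are pairwise non-conjugate, even after inversion. Each is used at most once at a given level. Hence there is a constant $D$ such that the lines of two different strips share at most $D$ edges, and each edge lies on at most $D$ lines.

For an edge $e$ of such a line $\Lambda$, let $\zeta_\Lambda(e)$ be the coefficient in $\zeta$ of the adjacent cell of the strip. The jumps of $\zeta_\Lambda$ along $\Lambda$ are coefficients of rule edges in $\gamma$. For $q\geq1$, let $N_q$ be the number of maximal segments, on all lines in $U$, on which $|\zeta_\Lambda|\geq q$. Then $\sum_qN_q\leq n_U$.

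The endpoints of these $N_q$ segments and the branch points of their union cut that union into at most $4N_q$ arcs. An arc lying on two segments has length at most $D$. So at most $4DN_q$ edges lie on two segments. Summing over $q$ shows that the second largest of the numbers $|\zeta_\Lambda(e)|$, summed over all edges $e$ of $U$, is at most $4Dn_U$. The signed sum $\sum_\Lambda\pm\zeta_\Lambda(e)$ is the coefficient of $e$ in $\gamma$, and this controls the largest one. Therefore $\sum_{\Lambda,e}|\zeta_\Lambda(e)|=O(n_U)$. Multiplying by the squared weight of $U$ and summing over $U$ gives $\mathrm{mass}(\zeta)=O(\mathrm{mass}(\gamma))$.

\emph{Conclusion.} By Theorem~\ref{thm:transfer}(1) and (4), the group $\Gamma$ has a finite $2$-dimensional classifying space and $FV^2_\Gamma\preceq n^2$. The petal $b_\ell$ is null-homotopic in $T$ exactly when iteration from $\ell$ halts. If $\delta_\Gamma$ had a recursive upper bound, Theorem~\ref{thm:transfer}(2) would decide this by a finite search in the computable, locally finite complex $T$. This contradicts the choice of $g$.
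\end{proof}

\begin{remark}
The gap in Theorem~\ref{thm:main} is polynomial, and we have not optimized the exponent. We do not know whether, in dimension two, $\delta_H$ is always bounded by a polynomial in $\delta_G$. Theorem~\ref{thm:wp} shows that such a bound cannot be deduced from the inequality $FV^2_H\preceq FV^2_G$ alone.
\end{remark}

\end{document}
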